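\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}_0(\Omega)}
\newcommand{\Leb}{\mathcal{L}^2}
\newcommand{\hf}{\mathscr{H}^1}
\newcommand{\ras}{\stackrel{*}{\rightharpoonup}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Stripe patterns in a model for block copolymers:\\
a short proof without transport rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
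\maketitle

\begin{abstract}
Peletier and Veneroni studied a planar model for diblock copolymers whose energy is the sum of a perimeter and a Monge--Kantorovich distance. They proved that patterns of bounded rescaled energy become stripes, and that the Gamma-limit of the energy is the integrated squared curvature of a line field solving an eikonal equation. We give a short, self-contained proof of their theorem, including strong compactness and the sharp lower and upper bounds.

The original proof rests on an inequality of Peletier and R\"oger, which is derived from the fine structure of optimal transport rays. We use no property of optimal plans. Instead we bound the cost of every plan from below by the distance to a slightly displaced copy of the interface. One choice of the displacement gives the lower bound and the eikonal equation, and a second choice gives strong compactness.
\end{abstract}

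\noindent\textbf{AMS Cl.} 49J45, 49Q20, 82D60.

\tableofcontents

\section{Introduction}

\subsection{Striped patterns}

An energy that charges both for interfaces and for large single-phase regions is expected to produce stripes. To prove this one has to compare stripes with all other patterns, and when the energy is isotropic there is no given direction in which to make the comparison. Peletier and Veneroni~\cite{PV} did this asymptotically for a model of block copolymers: in the limit of fine patterns, all configurations of low energy consist of parallel stripes, and the remaining energy measures how much the stripes bend. The purpose of this paper is to prove their theorem by a much shorter route.

\subsection{Diblock copolymers}

Throughout, $\Omega\subset\R^2$ is bounded, open and connected, with $C^2$ boundary. A pattern is an element of
\[
K:=\Bigl\{u\in BV(\Omega;\{0,1\}):\ \int_\Omega u\,dx=\tfrac12|\Omega|,\ \ u=0\text{ on }\partial\Omega\Bigr\},
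\]
the two values standing for the two blocks of the polymer. We extend $u$ by zero to $\R^2$; as its trace vanishes, this creates no new interface. The energy and its rescaling are
\begin{equation}\label{eq:energy}
\F_\e(u):=\e\int_\Omega|\nabla u|+\frac1\e\,d(u,1-u),
\qquad
\G_\e(u):=\frac{\F_\e(u)-|\Omega|}{\e^2}.
\end{equation}
Here $d(u,1-u)$ is the infimum of $\int|x-y|\,d\pi(x,y)$ over all \emph{plans} $\pi$, that is, all measures on $\Omega\times\Omega$ with marginals $u\,dx$ and $(1-u)\,dx$.

\subsection{Properties of $\F_\e$}\label{sec:idea}

We first describe informally why $|\Omega|$ is the right quantity to subtract, and where curvature comes from. Suppose that the interface $\Gamma$ consists of long smooth closed curves with unit tangent $\tau$. Mass that travels from one phase to the other has to cross $\Gamma$, so
\[
d(u,1-u)\ \geq\ \int_\Omega\dist(x,\Gamma)\,dx\ \geq\ \e|\Omega|-\int_{\R^2}\bigl(\e-\dist(x,\Gamma)\bigr)_+\,dx .
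\]
The last integral is the volume of a tent of height $\e$ pitched over $\Gamma$, and it is at most $\e^2$ times the length of $\Gamma$. In $\F_\e$ it cancels against the perimeter, which leaves $\F_\e(u)\geq|\Omega|$.

Now keep the pattern fixed, but pitch the tent over the displaced curves $x+\e^2\eta(x)$, where $\eta$ is any vector field along $\Gamma$. The two lengths no longer cancel, and their difference is the first variation of length. There is also a loss, quadratic in $\eta$, from the mass lying between the old curves and the new ones. The outcome is
\begin{equation}\label{eq:informal}
\G_\e(u)\ \geq\ -\int_\Gamma\bigl(\tau\cdot\eta'+|\eta|\,|\eta\times\tau|\bigr)\,\e\,ds-o(1).
\end{equation}
Formally, $\eta=\frac12\tau'$ turns the right-hand side into the bending energy $\frac14\int|\tau'|^2\,\e\,ds$. Proposition~\ref{prop:main} is the rigorous version of~\eqref{eq:informal}.

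\subsection{The limit problem}\label{sec:limit}

To $u_n\in K$ and $\e_n>0$ we associate the interface measure and the tangent projection
\begin{equation}\label{eq:pair}
\mu_n:=\e_n|\nabla u_n|,\qquad
P_n:=\frac{\nabla u_n^\perp}{|\nabla u_n|}\otimes\frac{\nabla u_n^\perp}{|\nabla u_n|}.
\end{equation}
Matrices carry the Frobenius norm, so that $|P_n|=1$. As in~\cite{PV}, the pairs $(\mu_n,P_n)$ converge to $(\mu,P)$ \emph{weakly in $L^2$} if $\int|P_n|^2d\mu_n$ is bounded, $\mu_n\ras\mu$, and $P_n\mu_n\ras P\mu$ as Radon measures on $\R^2$. They converge \emph{strongly in $L^2$} if moreover $\int|P_n|^2d\mu_n\to\int|P|^2d\mu$.

\begin{defi}\label{def:K0}
$\K$ consists of the measurable fields $P$ of symmetric rank-one projections on $\Omega$ whose extension by zero satisfies
\[
\Div P\in L^2(\R^2;\R^2)\qquad\text{and}\qquad P\Div P=0\quad\text{a.e.}
\]
For a Radon measure $\mu$ on $\Omega$ and $P\in L^\infty(\mu;\R^{2\times2})$ we set
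\[
\G_0(\mu,P):=
\begin{cases}
\displaystyle\frac14\int_\Omega|\Div P|^2\,d\mu&\text{if }\mu=\frac12\Leb\llcorner\Omega\text{ and }P\in\K,\\[1ex]
+\infty&\text{otherwise.}
\end{cases}
\]
\end{defi}

The condition $P\Div P=0$ is the eikonal equation for line fields. The upper bound concerns \emph{tubular domains of width $2\delta$}. These are the $\delta$-neighbourhoods of simple closed $C^2$ curves $\gamma$, with curvature $\kappa$ satisfying $\delta\|\kappa\|_\infty<1$, on which the projection onto $\gamma$ is well defined. In other words, with $s$ the arclength and $\nu$ the unit normal,
\begin{equation}\label{eq:tube}
\Phi:(\R/L\Z)\times(-\delta,\delta)\to\Omega,\qquad\Phi(s,t):=\gamma(s)+t\nu(s),
\end{equation}
is a $C^1$ diffeomorphism.

\subsection{The main result}

\begin{theo}[Peletier--Veneroni~\cite{PV}]\label{thm}
Let $\e_n\to0$, and let $\mu_n,P_n$ be defined by~\eqref{eq:pair}.
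\begin{enumerate}
\item\label{p1} \textup{(Compactness)} If $u_n\in K$ and $\limsup_n\G_{\e_n}(u_n)<\infty$, then there is $P\in\K$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
u_n\ras\tfrac12\ \text{ in }L^\infty(\Omega),\qquad
(\mu_n,P_n)\to\bigl(\tfrac12\Leb\llcorner\Omega,\,P\bigr)\ \text{ strongly in }L^2.
\end{equation}
\item\label{p2} \textup{(Lower bound)} If $u_n\in K$ and $(\mu_n,P_n)$ converges weakly in $L^2$ to $(\mu,P)$, then
\[
\liminf_{n\to\infty}\G_{\e_n}(u_n)\geq\G_0(\mu,P).
\]
\item\label{p3} \textup{(Upper bound)} Let $\Omega$ be a tubular domain of width $2\delta$ with $C^3$ boundary, and let $\delta/2\e_n\in\N$. For every $P\in\K$ there are $u_n\in K$ that satisfy~\eqref{eq:conv} and
\[
\limsup_{n\to\infty}\G_{\e_n}(u_n)\leq\G_0\bigl(\tfrac12\Leb\llcorner\Omega,\,P\bigr).
\]
\end{enumerate}
\end{theo}

\subsection{Discussion}

The only earlier proof of Theorem~\ref{thm} that we know is the one in~\cite{PV}. It starts from an inequality of Peletier and R\"oger~\cite{PR}, which requires a monotone optimal map, a parametrization of the domain by transport rays, and a Lipschitz estimate for the directions of the rays. Later work on the related membrane model~\cite{LPR,FR} is based on rays as well. Since that inequality controls the turning of the rays and not that of the interface, \cite{PV} also has to construct auxiliary curves and compare them with the true ones.

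All of this is replaced here by Lemma~\ref{lem:curve}, an explicit construction for a single Jordan curve. The resulting estimate~\eqref{eq:informal} concerns the interface itself and is already in weak form. For the upper bound, \cite{PV} quotes the uniqueness of $P\in\K$ from~\cite{PV2}, where it is derived from an orientability theorem and the kinetic method of~\cite{JOP}. We obtain it from one identity and Gronwall's inequality. Thus no result of these papers is used below. Apart from textbook analysis and plane topology, we quote only two standard facts on sets of finite perimeter, which are stated in Section~\ref{sec:reg}. We do not reprove the separate result of~\cite{PV2} that $\K$ is empty unless $\Omega$ is tubular; it is not part of Theorem~\ref{thm} and is not needed for it.

\medskip
Two ideas of~\cite{PV} are retained. The first is that strong convergence comes from the fact that interfaces do not cross, expressed as a two-point estimate and integrated against a mollifier. The second is the recovery sequence, which goes back to~\cite{PR}.

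Other ingredients also have a history. Lemma~\ref{lem:cover} is a form of the easy half of Kantorovich duality. Lower bounds for a transport cost in terms of the size of an interface, without a curvature term, appear in~\cite{SS,CF,CG,NTV}. We bound the volume of the tent by the crossing argument that Johnstone and Siegmund~\cite{JS} used for Hotelling's tube inequality. Measuring a displacement by the integral of a distance function over the swept region is familiar from the time discretization of mean curvature flow~\cite{ATW,LS}. The identity behind uniqueness is an entropy identity in the sense of~\cite{DKMO}; for entropies of unoriented fields see~\cite{GMPS}. What we believe to be new is the use of a displaced interface to extract curvature from the transport term.

Finally, much has been learned since~\cite{PV} about the optimality of straight stripes for energies with a pair interaction; see~\cite{GR} and, for the Ohta--Kawasaki energy, the recent preprint~\cite{Re}. Those results concern different functionals and do not contain Theorem~\ref{thm}.

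\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains the lower bound for the transport cost. In Section~\ref{sec:lower} we prove~\eqref{eq:informal}, weak compactness, and the bound on $\Div P$. Section~\ref{sec:strong} completes the proof of parts~\ref{p1} and~\ref{p2} of Theorem~\ref{thm}, and Section~\ref{sec:limsup} proves part~\ref{p3}.

\subsection{Summary of notation}

\begin{center}\small
\begin{tabular}{lll}
$\F_\e$, $\G_\e$ & energy and rescaled energy & \eqref{eq:energy}\\
$\K$, $\G_0$ & limit fields and limit energy & Def.~\ref{def:K0}\\
$a\times b$, $A:B$ & $a_1b_2-a_2b_1$ and $\sum_{i,j}A_{ij}B_{ij}$ &\\
$\chi_D$, $D_1\sd D_2$ & indicator function, symmetric difference &\\
$h$, $H$, $\bar h$ & height function, its upper bound, its local maximum & Sec.~\ref{sec:covers}\\
$\rho(\gamma)$ & radius of the smallest closed disc containing $\gamma$ & Sec.~\ref{sec:curve}\\
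$\Gamma_\e$, $\tau$, $m_\e$ & smoothed interface, its unit tangent, $\e$ times its length & Sec.~\ref{sec:reg}\\
$x_r$ & the point at signed arclength $r$ from $x\in\Gamma_\e$ & Sec.~\ref{sec:tangents}
\end{tabular}
\end{center}

\section{Preliminaries and preparation}\label{sec:prelim}

\subsection{The mass transport problem}\label{sec:covers}

In this section we fix a number $H>0$ and a $1$-Lipschitz function $h:\R^2\to(0,H]$, and we put $\bar h(z):=\max_{|x-z|\leq H}h(x)$. In all applications but one, $h=\bar h=H$ is constant.

\begin{defi}
A Borel function $g:\R^2\to[0,\infty)$ is a \emph{cover} of a Borel set $D\subset\R^2$ if
\begin{equation}\label{eq:cover}
g(x)+g(y)\geq h(x)+h(y)-|x-y|
\end{equation}
whenever exactly one of the points $x,y$ lies in $D$.
\end{defi}

\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item[(i)] The function $2h\chi_D$ covers $D$.
\item[(ii)] If $g_1$ covers $D_1$ and $g_2$ covers $D_2$, then $g_1+g_2$ covers $D_1\sd D_2$.
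\item[(iii)] If $u=\chi_E\in K$ and $g$ covers $E$, then $d(u,1-u)\geq\int_\Omega h-\int_{\R^2}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Lipschitz condition on $h$. For (ii), if $D_1\sd D_2$ contains exactly one of $x,y$, then so does $D_1$ or $D_2$. For (iii), every plan $\pi$ is concentrated on $E\times(\Omega\setminus E)$, where $|x-y|\geq(h-g)(x)+(h-g)(y)$. Integration gives $\int|x-y|\,d\pi\geq\int_\Omega(h-g)$.
\end{proof}

\subsection{Covers for one curve}\label{sec:curve}

Let $\gamma:\R/L\Z\to\R^2$ be a smooth Jordan curve parametrized by arclength, let $D$ be the open region that it encloses, and let $\rho(\gamma)$ be the radius of the smallest closed disc containing it.

\begin{lemma}\label{lem:curve}\leavevmode
\begin{enumerate}
\item[(a)] $D$ has a cover $g$ with $\int g\leq H\rho(\gamma)L$.
\item[(b)] If $w\in C^1(\R/L\Z;\R^2)$ and $\rho(\gamma)\geq H+\|w\|_\infty$, then $D$ has a cover $g$ with
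\[
\int_{\R^2}g\,dx\leq\int_0^L\Bigl(\bar h(\gamma+w)^2\,|\gamma'+w'|+|w|\,|w\times\gamma'|+\tfrac13|w|^2|w'|\Bigr)\,ds .
\]
\end{enumerate}
In particular, if $h\equiv H$, then $D$ always has a cover with
\begin{equation}\label{eq:min}
\int_{\R^2}g\,dx\leq H\min\{H,\rho(\gamma)\}\,L .
\end{equation}
\end{lemma}

\begin{proof}
(a) Take $g=2h\chi_D$. If $x_0$ is the centre of the smallest disc and $n$ is the outer normal, then $2|D|=\int_{\partial D}(x-x_0)\cdot n\,d\hf\leq\rho(\gamma)L$.

\smallskip
(b) Let $\tilde\gamma:=\gamma+w$, which need not be simple, and let $\phi(x)$ be the distance from $x$ to this curve. Let $S$ be the image of the homotopy $\Psi(s,\theta):=\gamma(s)+\theta w(s)$, $0\leq\theta\leq1$. We take
\[
g:=(h-\phi)_++2\phi\chi_S .
\]

\emph{Step 1: $g$ is a cover.} We have $g\geq h-\phi$ everywhere and $g\geq h+\phi$ on $S$. Let $x\in D$ and $y\notin D$. If one of the two points lies in $S$, then~\eqref{eq:cover} follows from $|\phi(x)-\phi(y)|\leq|x-y|$. Otherwise the homotopy avoids both points, so $\tilde\gamma$, like $\gamma$, has different winding numbers about $x$ and $y$. The segment $[x,y]$ therefore meets $\tilde\gamma$. Hence $\phi(x)+\phi(y)\leq|x-y|$, which again gives~\eqref{eq:cover}.

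\emph{Step 2: the tent.} Fix $x$ off the curve $\tilde\gamma$ and consider the periodic Lipschitz function
\[
f_x(s):=\bigl(h(x)-|x-\tilde\gamma(s)|\bigr)_+ .
\]
Its maximum is $(h-\phi)_+(x)$. Its minimum is $0$, because $\max_s|x-\tilde\gamma(s)|\geq\rho(\gamma)-\|w\|_\infty\geq H$. Where it is positive we have $|x-\tilde\gamma(s)|<\bar h(\tilde\gamma(s))$. Consequently
\[
2(h-\phi)_+(x)\leq\int_0^L|f_x'|\,ds
\leq\int_0^L\chi_{\{|x-\tilde\gamma|<\bar h(\tilde\gamma)\}}\,\Bigl|\tilde\gamma'\cdot\frac{x-\tilde\gamma}{|x-\tilde\gamma|}\Bigr|\,ds .
\]
We integrate in $x$ and use $\int_{|z|<R}\bigl|v\cdot z/|z|\bigr|\,dz=2R^2|v|$ to obtain
\[
\int_{\R^2}(h-\phi)_+\,dx\leq\int_0^L\bar h(\tilde\gamma)^2|\tilde\gamma'|\,ds .
\]

\emph{Step 3: the swept region.} We have $\phi(\Psi(s,\theta))\leq(1-\theta)|w(s)|$, and the Jacobian of $\Psi$ is $|w\times(\gamma'+\theta w')|$. By the area formula,
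\begin{align*}
\int_S2\phi\,dx&\leq\int_0^L\!\!\int_0^12(1-\theta)|w|\bigl(|w\times\gamma'|+\theta|w||w'|\bigr)\,d\theta\,ds\\
&=\int_0^L\bigl(|w|\,|w\times\gamma'|+\tfrac13|w|^2|w'|\bigr)\,ds .
\end{align*}
This proves (b). For~\eqref{eq:min}, use (a) if $\rho(\gamma)<H$, and (b) with $w=0$ otherwise.
\end{proof}

\section{Proofs of weak compactness and lower bound}\label{sec:lower}

\subsection{Overview}

In this section and the next we write $\e$ for $\e_n$ and consider $u_\e=\chi_{E_\e}\in K$ with
\begin{equation}\label{eq:Lambda}
\G_\e(u_\e)\leq\Lambda<\infty .
\end{equation}
Then $\F_\e(u_\e)$ is bounded, and so is the mass of $\mu_\e$. We write $\mu:=\frac12\Leb\llcorner\Omega$, we always take $\e$ sufficiently small, and $C$ denotes constants that do not depend on $\e$.

After smoothing the interface we apply Lemma~\ref{lem:curve} to each of its curves. Varying the height $h$ shows that $\mu_\e\ras\mu$. Varying the displacement $w$ gives~\eqref{eq:informal}.

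\subsection{Regularization of the interfaces}\label{sec:reg}

We use two facts about a bounded set $E\subset\R^2$ of finite perimeter. First, there are open sets $E^k$ with smooth boundary such that $|E^k\sd E|\to0$ and $|\nabla\chi_{E^k}|(\R^2)\to|\nabla\chi_E|(\R^2)$; they are superlevel sets of mollifications of $\chi_E$, and so lie within distance $1$ of $E$ \cite[Theorem~3.42]{AFP}. Second, by Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}, for such a sequence
\[
\int f\Bigl(x,\frac{\nabla\chi_{E^k}}{|\nabla\chi_{E^k}|}\Bigr)\,d|\nabla\chi_{E^k}|\to\int f\Bigl(x,\frac{\nabla\chi_{E}}{|\nabla\chi_{E}|}\Bigr)\,d|\nabla\chi_{E}|
\]
whenever $f$ is bounded and continuous on $\R^2\times S^1$.

Take $f(x,n)=\varphi(x):(n^\perp\otimes n^\perp)$, with $\varphi$ in a countable dense subset of $C_0(\R^2;\R^{2\times2})$. A diagonal choice gives smooth open sets $E_\e^*$, all contained in one disc, whose boundaries $\Gamma_\e$ and associated pairs $(\mu_\e^*,P_\e^*)$ satisfy
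\begin{equation}\label{eq:approx}
|E_\e^*\sd E_\e|\leq\e^3,\qquad
|\mu_\e^*(\R^2)-\mu_\e(\R^2)|\leq\e^3,\qquad
P_\e^*\mu_\e^*-P_\e\mu_\e\ras0 .
\end{equation}
We do not require $\chi_{E_\e^*}\in K$. Since $\mu_\e$ is the trace of $P_\e\mu_\e$ and $\int|P_\e|^2d\mu_\e=\mu_\e(\R^2)$, the starred and the unstarred pairs have the same weak and strong limits. \emph{From now on $(\mu_\e,P_\e)$ denotes the starred pair, while $u_\e$ remains the original pattern.}

The set $\Gamma_\e$ is a finite union of disjoint smooth Jordan curves $\gamma_j$, with lengths $L_j$ and enclosed regions $D_j$. We orient them arbitrarily, and write $\tau$ for the unit tangent and $'$ for the arclength derivative. Thus
\[
\mu_\e=\e\hf\llcorner\Gamma_\e,\qquad P_\e=\tau\otimes\tau,\qquad m_\e:=\mu_\e(\R^2)=\e\sum_jL_j\leq C .
\]
A point off $\Gamma_\e$ lies in $E_\e^*$ exactly when it lies in an odd number of the $D_j$, because both properties fail near infinity and switch precisely across the curves. Hence $E_\e=Z\sd D_1\sd D_2\sd\cdots$ with $|Z|\leq\e^3$. If $g_j$ covers $D_j$ for each $j$, then $2h\chi_Z+\sum_jg_j$ covers $E_\e$ by Lemma~\ref{lem:cover}. For $H\leq2\e$, part (iii) of that lemma and~\eqref{eq:approx} give
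\begin{equation}\label{eq:basic}
\F_\e(u_\e)\ \geq\ m_\e+\frac1\e\int_\Omega h\,dx-\frac1\e\sum_j\int_{\R^2}g_j\,dx-5\e^3 .
\end{equation}

\subsection{Equidistribution}

Put $\alpha:=\sqrt\e$. We call $\gamma_j$ \emph{small} if $\rho(\gamma_j)<(1+\alpha)\e$, and \emph{large} otherwise. Let $\sigma_\e$ be the $\mu_\e$-measure of the union of the small curves.

\begin{lemma}\label{lem:equi}
We have $\sigma_\e\leq C\alpha$, $\ \mu_\e\ras\mu$, and $u_\e\ras\frac12$ in $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Take $h\equiv H=(1\pm2\alpha)\e$ in~\eqref{eq:basic}, with the covers~\eqref{eq:min}. For the plus sign, every small curve has $\rho(\gamma_j)\leq H-\alpha\e$. We obtain
\begin{align*}
\F_\e(u_\e)&\geq m_\e+(1+2\alpha)|\Omega|-(1+2\alpha)^2m_\e+\alpha\sigma_\e-5\e^3,\\
\F_\e(u_\e)&\geq m_\e+(1-2\alpha)|\Omega|-(1-2\alpha)^2m_\e-5\e^3 .
\end{align*}
Adding these yields $\alpha\sigma_\e\leq2\Lambda\e^2+8\alpha^2m_\e+10\e^3\leq C\alpha^2$.

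Next fix $\zeta\in C^1_c(\R^2)$ with $|\zeta|\leq1$, and take $h=\e(1+\alpha\zeta)$ and $H=\e(1+\alpha)$. Then $\bar h^2\leq\e^2(1+2\alpha\zeta+C\alpha^2)$ and $H^2\leq\e^2(1+2\alpha\zeta+5\alpha)$ everywhere. We use Lemma~\ref{lem:curve}(b) with $w=0$ for the large curves and Lemma~\ref{lem:curve}(a) for the small ones, and find
\[
\frac1\e\sum_j\int g_j\,dx\leq m_\e+2\alpha\int\zeta\,d\mu_\e+C\alpha^2+5\alpha\sigma_\e .
\]
Now~\eqref{eq:basic} and~\eqref{eq:Lambda} give $\int_\Omega\zeta\,dx-2\int\zeta\,d\mu_\e\leq C\alpha$. The same holds for $-\zeta$, and $m_\e$ is bounded, so $\mu_\e\ras\mu$.

Finally, integrating $\zeta(x)-\zeta(y)$ against plans shows that
\[
\Bigl|\int_\Omega(2u_\e-1)\zeta\,dx\Bigr|\leq\|\nabla\zeta\|_\infty\,d(u_\e,1-u_\e)\leq C\e .
\]
As $0\leq u_\e\leq1$, the last assertion follows by density.
\end{proof}

\subsection{A fundamental estimate}

\begin{prop}\label{prop:main}
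Let $\eta=\eta_\e:\Gamma_\e\to\R^2$ be $C^1$ fields such that $|\eta|$ and $|\eta'|$ are bounded uniformly in $\e$. Then, as $\e\to0$,
\begin{equation}\label{eq:main}
-\int\tau\cdot\eta'\,d\mu_\e\ \leq\ \G_\e(u_\e)+\int|\eta|\,|\eta\times\tau|\,d\mu_\e+o(1).
\end{equation}
\end{prop}

\begin{proof}
Take $h\equiv H=\e$. For a small curve, \eqref{eq:min} provides a cover with $\int g_j\leq\e^2L_j$. For a large curve we use Lemma~\ref{lem:curve}(b) with $w=\e^2\eta$, which is allowed because $\rho(\gamma_j)\geq\e+\e^{3/2}\geq\e+\|w\|_\infty$. Since $|\tau+w'|\leq1+\tau\cdot w'+\frac12|w'|^2$, we get
\[
\int g_j\,dx\leq\e^2L_j+\e^4\int_{\gamma_j}\bigl(\tau\cdot\eta'+|\eta|\,|\eta\times\tau|\bigr)\,ds+C\e^6L_j .
\]
In~\eqref{eq:basic} the terms $\e^2L_j$ cancel $m_\e$. After division by $\e^2$ we are left with~\eqref{eq:main}, with an error $O(\e)$ and with both integrals restricted to the large curves. The integrands are bounded, so including the small curves changes the integrals by $O(\sigma_\e)=o(1)$.
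\end{proof}

\subsection{Weak compactness and the lower bound}

Since $|P_\e|=1$ and $\mu_\e\ras\mu$, we may pass to a subsequence along which
\begin{equation}\label{eq:weak}
P_\e\mu_\e\ras P\mu
\end{equation}
for some $P\in L^\infty(\Omega;\R^{2\times2})$. Almost everywhere in $\Omega$, the matrix $P$ is symmetric and positive semidefinite with trace one, as these properties pass to weak limits. We extend $P$ by zero.

\begin{lemma}\label{lem:div}
We have $\Div P\in L^2(\R^2;\R^2)$ and $\frac14\int|\Div P|^2d\mu\leq\Lambda$. Moreover, for all $\eta\in L^2(\mu;\R^2)$,
\begin{equation}\label{eq:limit}
\int\Div P\cdot\eta\,d\mu\leq\Lambda+\|\eta\|_{L^2(\mu)}\Bigl(\int\eta\cdot(I-P)\eta\,d\mu\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C^1_c(\R^2;\R^2)$. On $\Gamma_\e$ we have $\tau\cdot\eta'=P_\e:\nabla\eta$ and $|\eta\times\tau|^2=\eta\cdot(I-P_\e)\eta$. We apply the Cauchy--Schwarz inequality to the last integral in~\eqref{eq:main} and let $\e\to0$:
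\[
-\int P:\nabla\eta\,d\mu\leq\Lambda+\|\eta\|_{L^2(\mu)}\Bigl(\int\eta\cdot(I-P)\eta\,d\mu\Bigr)^{1/2}\leq\Lambda+\|\eta\|_{L^2(\mu)}^2 .
\]
The left-hand side is linear in $\eta$ and bounded for $\|\eta\|_{L^2(\mu)}\leq1$. So the distribution $\Div P$ on $\R^2$ is an $L^2$ function vanishing outside $\Omega$, and~\eqref{eq:limit} follows by density. The choice $\eta=\frac12\Div P$ gives $\frac12\int|\Div P|^2d\mu\leq\Lambda+\frac14\int|\Div P|^2d\mu$.
\end{proof}

\section{Strong convergence}\label{sec:strong}

\subsection{An estimate for the tangents}\label{sec:tangents}

It remains to exclude that $P$ is an average of different projections. We show that the tangent varies slowly along each curve, and then that curves which pass close to each other are nearly parallel.

For $x=\gamma_j(s)\in\Gamma_\e$ and $r\in\R$ put $x_r:=\gamma_j(s+r)$, going round the curve several times if necessary. This is well defined because the curves are simple and disjoint. We have $(x_a)_r=x_{a+r}$, and $x\mapsto x_r$ preserves $\mu_\e$. For $\ell>0$ define
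\[
\omega_\ell(x):=\frac1\ell\int_{-2\ell}^{2\ell}|\tau(x_r)-\tau(x)|\,dr .
\]

\begin{lemma}\label{lem:along}
There is a constant $C$ such that $\displaystyle\limsup_{\e\to0}\int\omega_\ell^2\,d\mu_\e\leq C\ell^2$ for all $\ell>0$.
\end{lemma}

\begin{lemma}\label{lem:across}
For all $x,y\in\Gamma_\e$ and $\ell>0$,
\begin{equation}\label{eq:across}
|\tau(x)\times\tau(y)|\leq\frac{|x-y|}\ell+\omega_\ell(x)+\omega_\ell(y).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:along}]
Fix $r>0$ and let $v(x):=(\tau(x_r)-\tau(x))/r$. We use Proposition~\ref{prop:main} with the second difference
\[
\eta(x):=\frac{x_r-2x+x_{-r}}{2r^2}=\frac1{2r}\int_{-r}^0v(x_s)\,ds,
\qquad
\eta'(x)=\frac{v(x)-v(x_{-r})}{2r}.
\]
It is admissible, since $|\eta|\leq1/r$ and $|\eta'|\leq2/r^2$. By the invariance of $\mu_\e$ and Jensen's inequality,
\[
-\int\tau\cdot\eta'\,d\mu_\e=\frac12\int|v|^2\,d\mu_\e,
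\qquad
\int|\eta|^2\,d\mu_\e\leq\frac14\int|v|^2\,d\mu_\e .
\]
Hence~\eqref{eq:main} gives
\[
\limsup_{\e\to0}\int|\tau(x_r)-\tau(x)|^2\,d\mu_\e(x)\leq4\Lambda r^2 .
\]
The integral is even in $r$ and at most $4m_\e\leq C$. Since $\omega_\ell(x)^2\leq\frac4\ell\int_{-2\ell}^{2\ell}|\tau(x_r)-\tau(x)|^2dr$, the claim follows from the reverse Fatou lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:across}]
Write $e=\tau(x)$ and $f=\tau(y)$, let $\beta$ be the right-hand side of~\eqref{eq:across}, and suppose that $|e\times f|>\beta$. For $(a,b)\in[-\ell,\ell]^2$ we have
\[
x_a-y_b=ae-bf+R(a,b),\qquad|R(a,b)|\leq\ell\beta,
\]
with $R$ continuous. Let $(a^*,b^*)$ solve $a^*e-b^*f=-R(a,b)$. By Cramer's rule $|a^*|,|b^*|\leq\ell$, so by Brouwer's theorem the map $(a,b)\mapsto(a^*,b^*)$ has a fixed point in the square. There $x_a=y_b$, and therefore $x_{a+r}=y_{b+r}$ for all $r$. It follows that
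\[
2\ell|e-f|\leq\int_{-\ell}^\ell\bigl(|e-\tau(x_{a+r})|+|\tau(y_{b+r})-f|\bigr)\,dr\leq\ell\beta .
\]
As $|e\times f|\leq|e-f|$, this is a contradiction.
\end{proof}

\subsection{Compactness in the strong topology}

\begin{prop}\label{prop:strong}
The limit $P$ in~\eqref{eq:weak} belongs to $\K$, and $(\mu_\e,P_\e)\to(\mu,P)$ strongly in $L^2$.
\end{prop}

\begin{proof}
Let $\psi_k$ be a standard even mollifier supported in $B(0,1/k)$. We square~\eqref{eq:across}, note that $|\tau(x)\times\tau(y)|^2=1-P_\e(x):P_\e(y)$, and integrate:
\[
\iint\psi_k(x-y)\bigl(1-P_\e(x):P_\e(y)\bigr)\,d\mu_\e(x)\,d\mu_\e(y)
\leq3\|\psi_k*\mu_\e\|_\infty\int\Bigl(\frac1{k^2\ell^2}+2\omega_\ell^2\Bigr)\,d\mu_\e .
\]
For fixed $k$ we have $\psi_k*\mu_\e\to\psi_k*\mu\leq\frac12$ and $\psi_k*(P_\e\mu_\e)\to\psi_k*(P\mu)$ uniformly as $\e\to0$. With Lemma~\ref{lem:along} we obtain
\[
\iint\psi_k(x-y)\bigl(1-P(x):P(y)\bigr)\,d\mu(x)\,d\mu(y)\leq C\Bigl(\frac1{k^2\ell^2}+\ell^2\Bigr),
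\]
where $C$ is independent of $k$ and $\ell$. Letting $k\to\infty$ and then $\ell\to0$ gives $\int_\Omega(1-|P|^2)\,dx\leq0$. The eigenvalues of $P$ are $p$ and $1-p$ with $p\in[0,1]$, and $1-|P|^2=2p(1-p)\geq0$. So $P$ is a rank-one projection almost everywhere in $\Omega$.

All the measures are supported in one disc, and hence
\[
\int|P_\e|^2\,d\mu_\e=m_\e\to\mu(\R^2)=\int|P|^2\,d\mu ,
\]
which is strong convergence. Finally, take $\eta=\lambda P\Div P$ in~\eqref{eq:limit}. Then $(I-P)\eta=0$, so $\lambda\int|P\Div P|^2d\mu\leq\Lambda$ for every $\lambda>0$. Thus $P\Div P=0$, and $P\in\K$ by Lemma~\ref{lem:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}, parts~\ref{p1} and~\ref{p2}]
Part~\ref{p1} follows from Lemma~\ref{lem:equi} and Proposition~\ref{prop:strong}. In part~\ref{p2} there is nothing to prove if the lower limit is $+\infty$. Otherwise let $\Lambda$ be any real number larger than it, and pass to a subsequence satisfying~\eqref{eq:Lambda}. By the same two results the given weak limit has $\mu=\frac12\Leb\llcorner\Omega$ and $P\in\K$, and Lemma~\ref{lem:div} gives $\G_0(\mu,P)\leq\Lambda$.
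\end{proof}

\section{The limsup estimate}\label{sec:limsup}

Let $\Omega$ be a tubular domain. We work in the coordinates~\eqref{eq:tube}, and $\tau=\gamma'(s)$ is now the tangent of the central curve, so that $\tau'=\kappa\nu$ and $\nu'=-\kappa\tau$. The area element is $J\,ds\,dt$, where $J:=1-t\kappa(s)$ is bounded and bounded away from zero. The divergence of a matrix field is given by
\begin{equation}\label{eq:divcoord}
J\Div P=\partial_s(P\tau)+\partial_t(JP\nu).
\end{equation}
The field $P_0:=\tau\otimes\tau$ satisfies $\Div P_0=\kappa\nu/J$ in $\Omega$. Since $P_0\nu=0$, extending it by zero produces no boundary term. Thus $P_0\in\K$, and
\begin{equation}\label{eq:G0}
\G_0\bigl(\tfrac12\Leb\llcorner\Omega,\,P_0\bigr)=\frac18\int_{-\delta}^\delta\int_0^L\frac{\kappa^2}{J}\,ds\,dt .
\end{equation}

\subsection{The eikonal equation on a tube}

The following statement is due to Peletier and Veneroni~\cite{PV2}. We give a direct proof.

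\begin{lemma}\label{lem:unique}
$\K=\{P_0\}$.
\end{lemma}

\begin{proof}
Let $P\in\K$, and extend $Q:=P-P_0$ by zero. This field is symmetric and trace-free, so its Fourier transform satisfies $|\xi|^2|\hat Q(\xi)|^2=2|\hat Q(\xi)\xi|^2$. Since $\Div Q\in L^2(\R^2)$, we conclude that $Q\in W^{1,2}(\R^2)$, and hence $Q\in W^{1,2}_0(\Omega)$. The bounded functions
\[
a:=\nu\cdot P\nu=\nu\cdot Q\nu,\qquad b:=\tau\cdot P\nu=\tau\cdot Q\nu
\]
are therefore of class $W^{1,2}$ in $(s,t)$, with zero trace at $t=\pm\delta$. Because $P$ is a rank-one projection,
\[
P\tau=(1-a)\tau+b\nu,\qquad P\nu=b\tau+a\nu,\qquad b^2=a-a^2,\qquad0\leq a\leq1 .
\]
Formula~\eqref{eq:divcoord} becomes
\[
J\Div P=(Jb_t-a_s-2\kappa b)\,\tau+\bigl(Ja_t+b_s+\kappa(1-2a)\bigr)\,\nu .
\]
This vector is orthogonal to $P\nu$. Using $b^2=a-a^2$ and $2bb_t=(1-2a)a_t$, we find
\[
\tfrac12Ja_t=ba_s-ab_s+\kappa a .
\]
We multiply by $3-4a$. This makes the tangential term exact, since
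\[
(3-4a)(ba_s-ab_s)-(ab)_s=2b\bigl((1-2a)a_s-2bb_s\bigr)=0 .
\]
With $A:=\frac32a-a^2\geq\frac12a$ the result is $JA_t=(ab)_s+\kappa a(3-4a)$. The absolutely continuous function $Y(t):=\int_0^LJA\,ds$ thus satisfies
\[
Y'(t)=\int_0^L\kappa\bigl(\tfrac32a-3a^2\bigr)\,ds\leq CY(t),\qquad Y(-\delta)=0 .
\]
By Gronwall's inequality $Y\equiv0$. Hence $a=b=0$, that is, $P=P_0$.
\end{proof}

\subsection{Building a recovery sequence}

\begin{proof}[Proof of Theorem~\ref{thm}, part~\ref{p3}]
The boundary curve $t=\delta$ has curvature $\kappa/(1-\delta\kappa)$, so the $C^3$ assumption gives $\kappa\in C^1$. Write $\e=\e_n$, and note that $N:=\delta/\e$ is an even integer.

\emph{Step 1: the pattern.} Divide $\Omega$ into the layers $|t-c_k|<\e$, where $c_k:=-\delta+(2k-1)\e$ and $k=1,\dots,N$. Put $J_k(s):=1-c_k\kappa(s)$, so that $J=J_k-\kappa r$ at $t=c_k+r$. In layer $k$ we place one interface $t=c_k+z_k(s)$, chosen to bisect the mass of each normal segment:
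\[
\int_{-\e}^{z_k}(J_k-\kappa r)\,dr=\int_{z_k}^\e(J_k-\kappa r)\,dr .
\]
Solving this quadratic equation gives, uniformly in $k$ and $s$,
\[
z_k=-\frac{\kappa\e^2}{J_k+\sqrt{J_k^2+\kappa^2\e^2}}=-\frac{\kappa\e^2}{2J_k}+O(\e^4),\qquad z_k'=O(\e^2).
\]
Let $u_\e=1$ between the interfaces $k$ and $k+1$ for each odd $k$, and $u_\e=0$ elsewhere. Then $u_\e$ vanishes near $\partial\Omega$ and equals $1$ on half of each layer, so $u_\e\in K$.

\emph{Step 2: the energy.} Per unit of $s$, layer $k$ has area $2\e J_k$, and its interface has length
\[
\sqrt{(J_k-\kappa z_k)^2+(z_k')^2}=J_k-\kappa z_k+O(\e^4).
\]
We obtain a plan by coupling the two halves of each normal segment through their normalized product measure. Its cost per unit of $s$ is the difference of the first moments,
\[
\int_{z_k}^\e r(J_k-\kappa r)\,dr-\int_{-\e}^{z_k}r(J_k-\kappa r)\,dr=J_k(\e^2-z_k^2)+\tfrac23\kappa z_k^3 .
\]
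Therefore
\[
\G_\e(u_\e)\leq\frac1{\e^2}\sum_{k=1}^N\int_0^L\Bigl(-\e\kappa z_k-\frac{J_kz_k^2}\e+O(\e^5)\Bigr)\,ds
=\frac18\sum_{k=1}^N2\e\int_0^L\frac{\kappa^2}{J_k}\,ds+O(\e^2).
\]
The last sum is a Riemann sum for~\eqref{eq:G0}. As $P=P_0$ by Lemma~\ref{lem:unique}, this proves the upper bound.

\emph{Step 3: convergence.} The energies are bounded above. By part~\ref{p1}, every subsequence has a further subsequence that satisfies~\eqref{eq:conv} with a limit in $\K=\{P\}$. Hence the whole sequence satisfies~\eqref{eq:conv}.
\end{proof}

\end{document}
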